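\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mbox{\it Gen}}
\newcommand{\R}{\mbox{\it Rel}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\mj}{\mathbf{1}}
\newcommand{\stat}[2]{\par\medskip\noindent\textsc{#1}\quad\textit{#2}\par\smallskip}
\newcommand{\pf}{\noindent\textit{Proof.}\quad}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf A Short Proof of the Brauerian\\ Representation of Generality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Do\v sen and Petri\'c described the generality of derivations
by means of a category of equivalence relations on finite ordinals, and
for every $p\geq 2$ they embedded this category in the category of
binary relations, sending $n$ to $p^n$.

This paper derives their theorem from one equation between sets of
functions, proved in a few lines and without cases. Preservation of
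composition is one instance of the equation, and faithfulness is
another. Associativity of the composition of equivalence relations is
obtained as a consequence. The same argument gives the Brauerian
representation of split preorders, with values in any nontrivial
complete lattice.
\end{abstract}

\section{Introduction}

Following a suggestion of Lambek \cite{L68}, one may compare two
derivations by asking how far their variables can be made distinct while
the rules applied stay the same. Do\v sen and Petri\'c \cite{DP03a}
recorded the answer as an equivalence relation on occurrences of
variables, and took such relations as the arrows of a category \G, known
elsewhere as the category of partitions, or of corelations. Their main
theorem says that for every finite $p\geq 2$ a certain map $F_p$ from
\G\ to the category \R\ of binary relations between finite ordinals
preserves identities and composition, and is one-one. They infer from
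this that composition in \G\ is associative. (They gave a direct proof
of associativity later, in \cite{DP13}.)

Two composable arrows of \G\ live on three rows of points, and the
problem is to label the middle row with elements of $p$ when the outer
rows are already labelled. In \cite{DP03a} (Section~5) the middle
labelling is defined by cases, shown to be well defined through three
auxiliary statements, and checked against each arrow in three cases. The
converse is proved by following alternating chains. Faithfulness rests
on a separate series of propositions (Section~4). In the companion paper
\cite{DP03b} (Proposition~7), which deals with preorders, the middle
labelling is defined as a maximum, but the cases, the chains and the
separate treatment of faithfulness remain.

There are other routes to the theorem. One goes through the matrices of
Brauer \cite{B37}, extended to arbitrary partitions by Martin \cite{M94}
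and Jones \cite{J94}, and counts the middle labellings. This count is
standard (it is used without further argument in the proof of
Proposition~1.9 of \cite{BS09}), but to justify it one must in
particular decide when a middle labelling exists, which is the problem
above. East, Johnson and Kambites \cite{EJK26} (Theorem~3.11) treat the
case $p=2$, over any idempotent semiring, by analysing what they call
intertwining sets. Another route, taken by Kalampakas \cite{K26}, checks
the Frobenius equations in \R\ and relies on the presentation of \G\ by
generators and equations (see \cite{CF17}). Functoriality can also be
drawn from the general theory of corelations (see \cite{F18},
Proposition~4.1), once pushouts and factorization systems are in place.

Our proof needs no counting, no presentation and no theorem of category
theory. It comes from two changes in the problem. First, we label all
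three rows by one formula, and then observe that the outer rows get
their old labels back. So we never ask to which row a point belongs, or
which of the two arrows relates two points. Secondly, we replace the
inclusion of the outer rows by an arbitrary function. Faithfulness then
becomes the instance where the domain of this function has two elements,
and needs no construction of its own.

The formula itself is not new. It is the usual supremum formula for
extending a monotone map into a complete lattice (cf.\ \cite{BB67}), and
its restriction to the middle row is the maximum used in \cite{DP03b},
the closest predecessor of our argument. What we contribute is the
reduction of the whole theorem to a single use of this formula.

Section~2 defines \G. Section~3 proves the equation on which everything
depends, and Section~4 derives the theorem from it. These sections use
no result from the literature. The last two sections, which are not
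needed for the theorem, obtain the representation of split preorders and
Brauer's multiplication formula.

\section{The category \G}

A finite ordinal $n$ is the set $\{0,\ldots,n-1\}$. For
$Q\subseteq W^2$, let $\cl(Q)$ be the least transitive relation that
includes $Q$. If $Q$ is reflexive and symmetric, $\cl(Q)$ is an
equivalence relation. For $E\subseteq W^2$ and a function $j:X\to W$,
let
\[
j^{-1}(E)=\{(x,y)\in X^2\mid j(x)\,E\,j(y)\},
\]
which is an equivalence relation whenever $E$ is one.

In \G\ an object is a finite ordinal, and an arrow $R:n\to m$ is an
equivalence relation on $n+m$, taken together with its source $n$ and
target $m$. The classes of the identity arrow $\mj_n:n\to n$ are the
sets $\{x,x+n\}$ for $x\in n$.

For $R_1:n\to m$ and $R_2:m\to k$, let
$R_2^{+n}=\{(x+n,y+n)\mid xR_2y\}$. Then $R_1\cup R_2^{+n}$ is a
reflexive and symmetric relation on $n+m+k$. Let $e:n+k\to n+m+k$ be the
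function that skips the middle row: $e(x)=x$ for $x<n$, and $e(x)=x+m$
for $x\geq n$. The composite arrow from $n$ to $k$ is
\[
R_2\ast R_1=e^{-1}(\cl(R_1\cup R_2^{+n})).
\]
This is the definition of \cite{DP03a}, where $e(x)$ is written $x'$. We
do not assume that $\ast$ and $\mj_n$ satisfy the axioms of a category.

\section{An equation between sets of functions}

Fix a finite ordinal $p\geq 2$. For a relation $Q$ on a set $W$, let
\[
\F(Q)=\{h:W\to p\mid(\forall u,v\in W)(uQv\Rightarrow h(u)=h(v))\}.
\]

\stat{Proposition 1.}{For every reflexive and symmetric relation $Q$ on
$W$ and every function $j:X\to W$,
\[
\F(j^{-1}(\cl(Q)))=\{h\circ j\mid h\in\F(Q)\}.
\]}

\pf Let $E$ be the equivalence relation $\cl(Q)$.

$(\supseteq)$ For $h\in\F(Q)$, the relation $\{(u,v)\mid h(u)=h(v)\}$ is
transitive and includes $Q$, so it includes $E$. Hence $j(x)\,E\,j(y)$
implies $h(j(x))=h(j(y))$.

$(\subseteq)$ For $f\in\F(j^{-1}(E))$, define $h:W\to p$ by
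\[
h(w)=\sup\{f(x)\mid x\in X,\ j(x)\,E\,w\},
\]
the supremum being taken in $p$, so that $\sup\emptyset=0$. If $uQv$,
then $u$ and $v$ are in the same class of $E$, so $h(u)$ and $h(v)$ are
suprema of the same set. Hence $h\in\F(Q)$. For $w=j(y)$ the set
contains $f(y)$, because $E$ is reflexive, and nothing else, because
$f\in\F(j^{-1}(E))$. Hence $h\circ j=f$.
\eop

\section{Embedding \G\ in \R}

In \R\ an arrow from $a$ to $b$ is a subset of $a\times b$, the identity
arrow $I_a$ is equality on $a$, and $(x,y)\in T\circ S$ means that $xSz$
and $zTy$ for some $z$.

We regard a function from $n$ to $p$ as a word of length $n$, and we
identify the set of these words, ordered lexicographically, with the
ordinal $p^n$. Concatenations of words are written $[f,g]$ and
$[f,c,g]$. The map $F_p$ of \cite{DP03a} sends the object $n$ to $p^n$,
and the arrow $R:n\to m$ to
\[
F_p(R)=\{(f,g)\in p^n\times p^m\mid [f,g]\in\F(R)\}.
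\]

\stat{Proposition 2.}{We have $F_p(\mj_n)=I_{p^n}$, and
$F_p(R_2\ast R_1)=F_p(R_2)\circ F_p(R_1)$ for all $R_1:n\to m$ and
$R_2:m\to k$.}

\pf By definition, $[f,g]\in\F(\mj_n)$ says that $f(x)=g(x)$ for every
$x\in n$. This is the first equation.

For the second, take $j=e$ in Proposition~1. Every word of length
$n+m+k$ is a concatenation $[f,c,g]$ of words of lengths $n$, $m$ and
$k$, and $[f,c,g]\circ e=[f,g]$. So
\[
\begin{array}{rcl}
[f,g]\in\F(R_2\ast R_1)
 & \mbox{iff} & (\exists c\in p^m)\;[f,c,g]\in\F(R_1\cup R_2^{+n})\\[.1cm]
 & \mbox{iff} & (\exists c\in p^m)\;([f,c]\in\F(R_1)\mbox{ and }[c,g]\in\F(R_2)),
\end{array}
\]
where the last step holds because $R_1$ relates positions in the initial
segment $[f,c]$, while $R_2^{+n}$ is $R_2$ moved to the positions of the
final segment $[c,g]$. The last condition says that
$(f,g)\in F_p(R_2)\circ F_p(R_1)$.
\eop

\stat{Proposition 3.}{The map $F_p$ is one-one on objects and on
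arrows.}

\pf Since $p\geq 2$, the number $p^n$ determines $n$. So $F_p(R)$
determines the source $n$ and the target $m$ of $R$, and also the set
$\F(R)=\{[f,g]\mid(f,g)\in F_p(R)\}$.

For $u,v\in n+m$, take in Proposition~1 the relation $Q=R=\cl(R)$ and
the function $j:2\to n+m$ with $j(0)=u$ and $j(1)=v$. The word $01$
belongs to $\F(j^{-1}(R))$ exactly when $uRv$ fails. Hence
\[
\mbox{not }uRv\quad\mbox{iff}\quad
(\exists h\in\F(R))(h(u)=0\mbox{ and }h(v)=1),
\]
and so $\F(R)$ determines $R$.
\eop

We now have the theorem of Do\v sen and Petri\'c.

\stat{Theorem.}{With $\ast$ and $\mj_n$, \G\ is a category, and for
every finite ordinal $p\geq 2$ the map $F_p$ is a faithful functor that
takes \G\ isomorphically onto a subcategory of \R.}

\pf By Proposition~2, $F_p$ sends both $(R_3\ast R_2)\ast R_1$ and
$R_3\ast(R_2\ast R_1)$ to $F_p(R_3)\circ F_p(R_2)\circ F_p(R_1)$, and
for $R:n\to m$ it sends $R\ast\mj_n$ and $\mj_m\ast R$ to $F_p(R)$. By
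Proposition~3, the associative and identity laws therefore hold in \G.
The two propositions now say that $F_p$ is a functor that is one-one on
objects and on arrows.
\eop

\section{Connection with split preorders}

A \emph{split preorder} from a set $X$ to a set $Y$ is a reflexive and
transitive relation on the disjoint union $X+Y$. Identities and
composition are defined as in Section~2, with $e$ the inclusion of $X+Z$
in $X+Y+Z$. The sets may be infinite.

In this section let $p$ be any complete lattice whose least element
$\bot$ differs from its greatest element $\top$. Define $\F^{\leq}(Q)$
like $\F(Q)$, with $h(u)\leq h(v)$ in place of $h(u)=h(v)$. Define $F_p$
from $\F^{\leq}$ as before, with $F_p(X)$ the set of functions from $X$
to $p$.

\stat{Proposition 4.}{Split preorders make a category, which $F_p$
embeds in the category of sets and binary relations.}

\pf Proposition~1 holds for $\F^{\leq}$ and every reflexive $Q$. For
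$(\supseteq)$ we use the transitive relation
$\{(u,v)\mid h(u)\leq h(v)\}$. For $(\subseteq)$ we define $h$ by the
same formula. If $uQv$, the set whose supremum is $h(u)$ is included in
the set whose supremum is $h(v)$. For $w=j(y)$ the set has $f(y)$ as its
greatest element.

The proof of Proposition~2 now applies, the antisymmetry of $\leq$ being
used for identities. In the proof of Proposition~3, the nonempty set of
functions $F_p(X)$ determines their domain $X$, and we replace the word
$01$ by $\top\bot$, which belongs to $\F^{\leq}(j^{-1}(R))$ exactly when
$uRv$ fails. We conclude as in the proof of the Theorem.
\eop

This includes the representation theorem of \cite{DP03b}, where $p$ is a
linear order with a least element in which every nonempty subset has a
greatest element.

\section{Connection with Brauer's matrices}

Let $p\geq 2$ be a finite ordinal again, and for an arrow $R$ of \G\ let
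$M(R)$ be the 0-1 matrix of the relation $F_p(R)$, with rows indexed by
the source. For $R_1:n\to m$ and $R_2:m\to k$, let
$Q=R_1\cup R_2^{+n}$, and let $l$ be the number of classes of $\cl(Q)$
that lie entirely in the middle row.

The entry at $(f,g)$ of the integer matrix $M(R_1)M(R_2)$ is the number
of functions $h\in\F(Q)$ with $h\circ e=[f,g]$. By Proposition~1, such a
function exists iff $(f,g)\in F_p(R_2\ast R_1)$. The members of $\F(Q)$
are the functions constant on every class of $\cl(Q)$. So from one such
$h$ we obtain all of them by choosing freely the values on the $l$
classes just mentioned, and keeping the other values. Therefore
\[
M(R_1)M(R_2)=p^{\,l}\,M(R_2\ast R_1).
\]
When $n=m=k$ and all classes of $R_1$ and $R_2$ have two elements, this
is the multiplication rule of Brauer's representation \cite{B37}
(Section~5). The classical count thus follows from Proposition~1 by one
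further step, which the representation in \R\ does not require.

\begin{thebibliography}{99}

\bibitem{BB67} B. Banaschewski and G. Bruns, Categorical
characterization of the MacNeille completion, {\it Arch. Math.} 18
(1967), pp. 369--377.

\bibitem{BS09} T. Banica and R. Speicher, Liberation of orthogonal Lie
groups, {\it Adv. Math.} 222 (2009), pp. 1461--1501 (arXiv:0808.2628).

\bibitem{B37} R. Brauer, On algebras which are connected with the
semisimple continuous groups, {\it Ann. of Math.} 38 (1937),
pp. 857--872.

\bibitem{CF17} B. Coya and B. Fong, Corelations are the prop for
extraspecial commutative Frobenius monoids, {\it Theory Appl. Categ.} 32
(2017), pp. 380--395.

\bibitem{DP03a} K. Do\v sen and Z. Petri\'c, Generality of proofs and
its Brauerian representation, {\it J. Symbolic Logic} 68 (2003),
pp. 740--750 (corrected version of 2016: arXiv:math/0211090).

\bibitem{DP03b} K. Do\v sen and Z. Petri\'c, A Brauerian representation
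of split preorders, {\it Math. Logic Quart.} 49 (2003), pp. 579--586
(arXiv:math/0211277).

\bibitem{DP13} K. Do\v sen and Z. Petri\'c, Syntax for split preorders,
{\it Ann. Pure Appl. Logic} 164 (2013), pp. 443--481 (arXiv:0902.0742).

\bibitem{EJK26} J. East, M. Johnson and M. Kambites, Faithful linear and
relational representations of diagram categories and monoids, 2026
(arXiv:2605.04630).

\bibitem{F18} B. Fong, Decorated corelations, {\it Theory Appl. Categ.}
33 (2018), pp. 608--643 (arXiv:1703.09888).

\bibitem{J94} V.F.R. Jones, The Potts model and the symmetric group, in:
{\it Subfactors (Kyuzeso, 1993)}, World Scientific, River Edge, 1994,
pp. 259--267.

\bibitem{K26} A. Kalampakas, Graphoid automata, Frobenius PROPs, and
semiring evaluation, 2026 (arXiv:2610.03897).

\bibitem{L68} J. Lambek, Deductive systems and categories I: Syntactic
calculus and residuated categories, {\it Math. Systems Theory} 2 (1968),
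pp. 287--318.

\bibitem{M94} P. Martin, Temperley-Lieb algebras for non-planar
statistical mechanics: The partition algebra construction, {\it J. Knot
Theory Ramifications} 3 (1994), pp. 51--82.

\end{thebibliography}

\end{document}
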